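\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\coker}{\operatorname{coker}}

\title[Shifted Fitting ideals of the trivial module]{Shifted Fitting Ideals of the Trivial Module\\ in All Degrees and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 0$, we determine Kataoka's $n$--th shifted Fitting ideal of the trivial module $\Z_p$ over the Iwasawa algebra of an arbitrary infinite, commutative, compact $p$--adic Lie group. The answer is a closed formula in norm elements and powers of the augmentation ideal. It comes from a computation of all the Fitting ideals of all the syzygies of the trivial module. For the second syzygy over a finite group, these were conjectured by Greither--Kurihara and determined by Greither--Kurihara--Tokio. We give two applications. The first expresses the Fitting ideal of the middle cohomology of a highly connected affine variety over a finite field, of any dimension and with a free abelian group action, in terms of an equivariant $L$--function. The second extends the Crowell--Strauss formula for links to groups of deficiency one whose abelianization has torsion.
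\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\mathcal G$ be a commutative, compact $p$--adic Lie group. An equivariant main conjecture computes the determinant of a perfect complex of $\Z_p[[\mathcal G]]$--modules. The objects of arithmetic interest are the homology groups of that complex, and these seldom have finite projective dimension. Typically the complex gives an exact sequence
$$0\to N\to X_1\to\dots\to X_n\to M\to 0,$$
where the $X_i$ are torsion of projective dimension at most one, $M$ is known, and $N$ is the module under study. Kataoka \cite{Kataoka} showed that the Fitting ideal of $N$ then differs from the determinant by a fractional ideal $\Fitt^{[n]}(M)$ which depends only on $M$ and $n$. The basic case is $M=\Z_p$, or $M=\Z_p[[\mathcal G/\mathcal D]]$ for a decomposition group $\mathcal D$. The computation of these ideals for $n=1$ and $n=2$ has been the subject of a series of papers, recalled below. For $n\geq 3$ and groups with non--cyclic torsion, we know of no earlier formula, even a conjectural one. Here we solve the problem for all $n$.

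We work with the following data $(G,B,y,R)$.
\begin{itemize}
\item $G=\langle\sigma_1\rangle\times\dots\times\langle\sigma_s\rangle$ is a finite abelian group, with $s\geq0$.
\item $B$ is a commutative Noetherian ring and $y_1,\dots,y_d$ is a regular sequence in $B$, with $d\geq 1$.
\item $R$ is a commutative, Noetherian, flat $B[G]$--algebra.
\end{itemize}
We put $\tau_i:=\sigma_i-1$, $\nu_i:=\sum_{g\in\langle\sigma_i\rangle}g$ and
$$I:=(\tau_1,\dots,\tau_s,y_1,\dots,y_d)R.$$
For $c\in\Z_{\geq0}^s$, we write $|c|:=\sum_i c_i$ and $\nu^c:=\prod_i\nu_i^{c_i}$. Integers $f_n(k)$, for $n,k\geq 0$, are defined by
\begin{equation}\label{def-f}
\sum_{n\geq0}f_n(k)X^n=\frac{(1+X)^{d-2}}{(1-X)^k}.
\end{equation}
We say that $c\in\Z_{\geq 0}^s$ is \emph{$n$--admissible} if
\begin{equation}\label{admissible}
\sum_{i\in V}c_i\leq f_n(s)-f_n(s-|V|)\qquad\text{for every }V\subseteq\{1,\dots,s\}.
\end{equation}

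\begin{theorem}\label{main}
For all data $(G,B,y,R)$ and all $n\geq0$,
$$\Fitt_R^{[n]}(R/I)=\sum_{c\ n\text{--admissible}}\nu^c\cdot I^{\,f_n(s)-|c|}.$$
The exponent $f_n(s)-|c|$ can be negative only if $d=1$ and $n$ is odd. It then equals $-1$, and the corresponding term stands for $\nu^cy_1^{-1}R$.
\end{theorem}

To return to Iwasawa algebras, let $\mathcal D\simeq G\times\Z_p^d$ be an infinite closed subgroup of $\mathcal G$ and let $\gamma_1,\dots,\gamma_d$ be a basis of its second factor. Take $B=\Z_p[[\Z_p^d]]$, $y_j=\gamma_j-1$ and $R=\Z_p[[\mathcal G]]$, which is flat over $B[G]=\Z_p[[\mathcal D]]$. Then $R/I=\Z_p[[\mathcal G/\mathcal D]]$. The theorem also covers $\Z/N\Z$ over $\Z[G]$, and $\Z$ over the integral group ring of an infinite, finitely generated abelian group. For example, if $d=1$, $s=2$ and $n=3$, then admissibility means $c_1,c_2\leq2$ and $c_1+c_2\leq 3$, so that
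$$\Fitt_R^{[3]}(R/I)=(\tau_1,\tau_2,\nu_1,\nu_2,y_1)^2+\frac{\nu_1\nu_2}{y_1}\,(\nu_1,\nu_2).$$

For $d=n=1$, admissibility means $c_i\leq1$ for all $i$. This case was treated by Greither--Kataoka--Kurihara \cite{GKK} under a cyclicity hypothesis, and for arbitrary decomposition groups by Gambheera--Popescu \cite[Appendix]{GP}. A closely related first shift is computed by Atsuta--Kataoka \cite{AK}. For $d=1$ and $n=2$, admissibility means that any $k$ of the $c_i$ add up to at most $(s-1)+\dots+(s-k)$. This case arose in the work of Greither--Kurihara \cite{GK1,GK2} on Iwasawa modules of totally real fields. Their conjecture on the minors involved was proved by Greither--Kurihara--Tokio \cite{GKT}, and a two--variable version of their work appears in \cite{Kataoka}.

Our first application shows where the higher shifts occur: the $(m+1)$--st shift governs varieties of dimension $m$. Let $Y$ be a smooth, affine, geometrically connected variety of dimension $m\geq1$ over $\F_q$, on which $G$ acts freely. Let $\overline Y:=Y\times_{\F_q}\overline\F_q$, let $\ell\nmid q$ be a prime and let $F$ be the geometric Frobenius. By Grothendieck's trace formula, the equivariant Artin $L$--function of the cover $Y\to Y/G$ is
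$$\Theta_Y(u):=\prod_j{\det}_{\Q_\ell[G]}\big(1-uF\mid H^j_c(\overline Y,\Q_\ell)\big)^{(-1)^{j+1}}.$$
Write $\mathfrak F_n(y)$ for the right side of the formula in Theorem \ref{main}, with $d=1$ and $y_1=y$.

\begin{theorem}\label{varieties}
Assume that $H^k(\overline Y,\F_\ell)=0$ for $0<k<m$.
\begin{enumerate}
\item Let $R=\Z_\ell[G][t,t^{-1}]$, with $t$ acting on cohomology as $F$. Then
$$\Fitt_R\big(H^m_c(\overline Y,\Z_\ell)\big)=\Theta_Y(t^{-1})^{(-1)^{m+1}}\cdot\mathfrak F_{m+1}(t-q^m).$$
\item If $j<0$ or $j>m$, then $H_c^{m+1}(Y,\Z_\ell(j))$ is finite and
$$\Fitt_{\Z_\ell[G]}\big(H_c^{m+1}(Y,\Z_\ell(j))\big)=\Theta_Y(q^{-j})^{(-1)^{m+1}}\cdot\mathfrak F_{m+1}(q^j-q^m).$$
\end{enumerate}
\end{theorem}

The hypothesis is empty for curves, and varieties satisfying it exist for all $G$, $m$ and $\ell$ (see Remark \ref{examples}). Part (2) is a formula of Coates--Sinnott type in arbitrary dimension.

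Our second application uses arbitrary $d$. Let $\pi$ be a group with a presentation having $g+1$ generators and $g$ relations. Write $H:=\pi/\pi'\simeq G\times\Z^d$, and let $I$ be the augmentation ideal of $\Z[H]$.

\begin{theorem}\label{groups}
Assume that $\pi'/\pi''$ is a torsion $\Z[H]$--module, and let $\Delta$ be the Milnor--Turaev torsion of the presentation, recalled in \S\ref{alexander}. Then
$$\Fitt_{\Z[H]}(\pi'/\pi'')=\Delta\cdot\sum_{c\ 2\text{--admissible}}\nu^c\cdot I^{\,f_2(s)-|c|}.$$
\end{theorem}

For the group of a link in $S^3$ with $d\geq2$ components, $\Delta$ is the Alexander polynomial and the right side is $\Delta\cdot I^{\binom{d-2}{2}}$. This is the formula of Crowell--Strauss \cite{CS}.
\medskip

{\bf The method.} Theorem \ref{main} reduces to a question on the minors of the standard resolution of the trivial module. Each of these minors is an integer multiple of a single monomial. Since $\tau_i\nu_i=0$, it can be computed after setting one of $\tau_i$, $\nu_i$ equal to zero, for every $i$. After this substitution the resolution is a direct sum of Koszul complexes. We prove that the ideals of minors of a Koszul differential are powers of the ideal of the variables, and Hall's marriage theorem then produces the inequalities \eqref{admissible}. Over $\Q$, the statement on Koszul minors follows from the irreducibility of symmetric powers under ${\rm GL}_r$. We need it over $\Z$, where that argument is not available, and we construct a triangular submatrix with any prescribed diagonal.
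\medskip

Section 2 collects the algebraic tools. Section 3 computes the minors of the standard resolution. Section 4 proves Theorem \ref{main}, and Section 5 gives the two applications. The Koszul minors are computed in the Appendix.

\section{Algebraic Preliminaries}

\subsection{Shifted Fitting ideals}
For a matrix $D$ over a commutative ring $R$, let $\Min_k(D)$ be the ideal generated by its $k\times k$ minors. Thus $\Min_0(D)=R$, and $\Min_k(D)=0$ if $k$ exceeds the number of rows or columns. The symbol $\Fitt_R$ denotes the $0$--th Fitting ideal. A module is \emph{torsion} if each of its elements is killed by a non zero--divisor.

\begin{theorem}[Kataoka {\cite[\S2]{Kataoka}}]\label{kataoka}
Let $R$ be Noetherian and let
$$0\to N\to X_1\to\dots\to X_n\to M\to0$$
be an exact sequence of finitely generated torsion $R$--modules, with ${\rm pd}_R(X_i)\leq1$ for all $i$. Then the ideals $\Fitt_R(X_i)$ are invertible, and the fractional ideal
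$$\Fitt^{[n]}_R(M):=\Fitt_R(N)\cdot\prod_{i=1}^n\Fitt_R(X_i)^{(-1)^i}$$
depends only on $M$ and $n$.
\end{theorem}

The next lemma is the usual way of computing with this definition. For $n=1$, compare \cite[Proposition 4.2]{GKK}.

\begin{lemma}\label{shift-minors}
Let $R$ be Noetherian and let $y\in R$ be a non zero--divisor. Let $D_j:R^{t_j}\to R^{t_{j-1}}$, for $j\geq1$, be matrices whose reductions modulo $y$ form a free resolution of an $R/y$--module $M$. Then
$$\Fitt_R^{[n]}(M)=\sum_{k\geq0}y^{\,e-k}\Min_k(D_{n+1}),\qquad e:=\sum_{i=0}^n(-1)^it_{n-i}.$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{kataoka} with $X_i=(R/y)^{t_{n-i}}$ and $N=\coker(D_{n+1}\bmod y)$. We have $\Fitt_R(X_i)=y^{t_{n-i}}R$. Over $R$, the module $N$ is presented by the matrix $(D_{n+1}\mid y\cdot{\rm Id}_{t_n})$. Hence $\Fitt_R(N)=\sum_{k\leq t_n}y^{t_n-k}\Min_k(D_{n+1})$.
\end{proof}

\subsection{Minors of Koszul complexes}
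For a block diagonal matrix, with blocks that need not be square, one has
\begin{equation}\label{blocks}
\Min_k(D\oplus D')=\sum_{a+b=k}\Min_a(D)\Min_b(D').
\end{equation}
We write $K(x_1,\dots,x_r)$ for the Koszul complex, and $K[h]$ for a complex $K$ moved up by $h$ homological degrees. For $a\geq0$, we set $\binom ab=0$ unless $0\leq b\leq a$.

\begin{theorem}\label{koszul}
Let $r\geq1$ and let $\partial:\Lambda^{i+1}\to\Lambda^i$ be a differential of $K(x_1,\dots,x_r)$ over $\Z[x_1,\dots,x_r]$. Then
$$\Min_k(\partial)=\begin{cases}(x_1,\dots,x_r)^k&\text{if }0\leq k\leq\binom{r-1}{i},\\ 0&\text{if }k>\binom{r-1}{i}.\end{cases}$$
\end{theorem}

The proof is given in the Appendix, which does not depend on the rest of the paper.

\section{The Standard Resolution}

\subsection{Definitions and first properties}
In this section, $R$ is any commutative ring with elements $\tau_i,\nu_i$ $(1\leq i\leq s)$ and $y_2,\dots,y_d$, such that $\tau_i\nu_i=0$ for all $i$. The element $y_1$ is left out on purpose. Let $\mathcal C$ be the tensor product of $K(y_2,\dots,y_d)$ and of the $s$ periodic complexes
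$$\mathcal C_i:\qquad\cdots\xrightarrow{\ \nu_i\ }R\xrightarrow{\ \tau_i\ }R\xrightarrow{\ \nu_i\ }R\xrightarrow{\ \tau_i\ }R,$$
each ending in degree $0$.

Explicitly, $\mathcal C$ has a basis $e_a$, indexed by $a\in\Z_{\geq0}^s\times\{0,1\}^{d-1}$, with $e_a$ in degree $|a|$. If $\epsilon_i$ is the $i$--th unit vector, the differential is
\begin{equation}\label{differential}
e_a\longmapsto\sum_{i:\,a_i>0}(-1)^{a_1+\dots+a_{i-1}}\lambda_i(a_i)\,e_{a-\epsilon_i}.
\end{equation}
Here, for $i\leq s$, $\lambda_i(h)$ is $\tau_i$ if $h$ is odd and $\nu_i$ if $h$ is even, while $\lambda_{s+j}(1)=y_{j+1}$. Let $t_n$ be the rank of $\mathcal C$ in degree $n$, and let $D_{n+1}$ be the matrix of the differential from degree $n+1$ to degree $n$. Since $\sum_nt_nX^n=(1+X)^{d-1}(1-X)^{-s}$, we get
\begin{equation}\label{euler}
\sum_{i=0}^n(-1)^it_{n-i}=f_n(s).
\end{equation}

\begin{lemma}\label{f-properties}
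The integer $f_n(k)$ is a non--decreasing function of $k$. It is non--negative, except that $f_n(0)=-1$ when $d=1$ and $n$ is odd.
\end{lemma}

\begin{proof}
For $k\geq1$, the series \eqref{def-f} equals $(1+X)^{d-1}(1-X)^{1-k}(1-X^2)^{-1}$, so $f_n(k)\geq0$. Also, $f_n(k)-f_n(k-1)=f_{n-1}(k)$, where $f_{-1}:=0$. For $k=0$, the series is $(1+X)^{d-2}$.
\end{proof}

Fix $n\geq0$. As is done for $n=1$ in \cite[Appendix]{GP}, we replace the entries of the matrix by independent variables. Let
$$P:=\Z[\mathsf t_1,\dots,\mathsf t_s,\mathsf n_1,\dots,\mathsf n_s,\mathsf y_2,\dots,\mathsf y_d],$$
and let $\mathsf D$ be the matrix over $P$ given by \eqref{differential} in degree $n+1$, with $\mathsf t_i,\mathsf n_i,\mathsf y_j$ in place of $\tau_i,\nu_i,y_j$. The evident homomorphism $P\to R$ carries $\mathsf D$ to $D_{n+1}$.

\begin{lemma}\label{monomial}
Every minor of $\mathsf D$ is an integer multiple of a monomial.
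\end{lemma}

\begin{proof}
Let $w(a)\in P$ be the monomial $\prod_i\prod_{h=1}^{a_i}\lambda_i(h)$, written in the new variables. The entry of $\mathsf D$ in row $a'$ and column $a$ is either $0$ or $\pm w(a)/w(a')$. So, up to sign, each non--zero term in the expansion of a given minor is the product of the $w(a)$ over its columns divided by the product of the $w(a')$ over its rows.
\end{proof}

\subsection{A decomposition into Koszul complexes}
For $J\subseteq\{1,\dots,s\}$, let $P_J\subseteq P$ be the polynomial ring in the variables $\mathsf n_i$ $(i\in J)$, $\mathsf t_i$ $(i\notin J)$ and $\mathsf y_2,\dots,\mathsf y_d$. Let $\mathsf D_J$ be the matrix over $P_J$ obtained from $\mathsf D$ by setting the other variables equal to zero.

\begin{lemma}\label{reduction}
The ideal $\Min_k(D_{n+1})$ is generated by the images in $R$ of the ideals $\Min_k(\mathsf D_J)\subseteq P_J$, for all $J$.
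\end{lemma}

\begin{proof}
Consider a minor $z\mu$ of $\mathsf D$, with $z\in\Z$ and $\mu$ a monomial. The corresponding minor of $\mathsf D_J$ is $z\mu$ if $\mu\in P_J$, and zero otherwise. If $\mu$ lies in no $P_J$, then it is divisible by some $\mathsf t_i\mathsf n_i$, and it maps to zero in $R$.
\end{proof}

\begin{proposition}\label{J-minors}
The ideal $\Min_k(\mathsf D_J)$ is generated by the monomials $\mathsf n^cw\in P_J$ of degree $k$, where $w$ is a monomial in the $\mathsf t_i$ and $\mathsf y_j$, such that
\begin{enumerate}
\item $c$ is $n$--admissible, and
\item $w=1$ or $k\leq f_n(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $\mathsf D_J$ is a differential of the complex $\mathcal C$ formed over $P_J$, with $(\tau_i,\nu_i)=(0,\mathsf n_i)$ for $i\in J$ and $(\tau_i,\nu_i)=(\mathsf t_i,0)$ for $i\notin J$. Its periodic factors split:
$$\mathcal C_i\simeq\bigoplus_{h\geq0}K(\mathsf t_i)[2h]\quad(i\notin J),\qquad
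\mathcal C_i\simeq P_J[0]\oplus\bigoplus_{h\geq0}K(\mathsf n_i)[2h+1]\quad(i\in J).$$
For $U\subseteq J$, let $\mathbf x_U$ be the list of variables $\mathsf n_i$ $(i\in U)$, $\mathsf t_i$ $(i\notin J)$, $\mathsf y_2,\dots,\mathsf y_d$. It has length $b_U+d-1$, where $b_U:=s-|J|+|U|$. Expanding the tensor product gives
\begin{equation}\label{splitting}
\mathcal C\simeq\bigoplus_{U\subseteq J}\ \bigoplus_{h\in\Z_{\geq0}^{b_U}}K(\mathbf x_U)\big[\,|U|+2|h|\,\big].
\end{equation}
The list $\mathbf x_U$ is empty only when $d=1$, $|J|=s$ and $U=\emptyset$. We call such a $U$ \emph{exceptional}. Its summand has zero differential.

For every $U\subseteq J$, let $\rho_U$ be the coefficient of $X^n$ in
$$\frac{X^{|U|}(1+X)^{b_U+d-2}}{(1-X^2)^{b_U}}=\frac{(1+X)^{d-2}}{(1-X)^{s-|J|}}\cdot\Big(\frac{X}{1-X}\Big)^{|U|}.$$
If $U$ is not exceptional, the left side shows that $\rho_U=\sum_h\binom{b_U+d-2}{n-|U|-2|h|}$. By \eqref{splitting}, \eqref{blocks} and Theorem \ref{koszul}, it follows that
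\begin{equation}\label{product}
\Min_k(\mathsf D_J)=\sum_{(k_U)}\ \prod_U(\mathbf x_U)^{k_U}.
\end{equation}
Here $U$ runs over the non--exceptional subsets of $J$, and the sum is over all families of integers with $0\leq k_U\leq\rho_U$ and $\sum_Uk_U=k$.

Since $1+X/(1-X)=1/(1-X)$, we have $\sum_{U\subseteq W}\rho_U=f_n(s-|J|+|W|)$ for all $W\subseteq J$. Taking $W=J$ and $W=J\setminus V$, for $V\subseteq J$, we obtain
\begin{equation}\label{slots}
\sum_{U\subseteq J}\rho_U=f_n(s),\qquad\sum_{U\cap V\neq\emptyset}\rho_U=f_n(s)-f_n(s-|V|).
\end{equation}

Provide $\rho_U$ slots for each non--exceptional $U$, each of which can hold one variable from $\mathbf x_U$. By \eqref{product}, $\Min_k(\mathsf D_J)$ is generated by the monomials $\mathsf n^cw$ of degree $k$ whose $k$ factors can be placed in distinct slots. By Hall's marriage theorem, this is possible if and only if every collection of factors has at least as many available slots as it has members.

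A collection consisting only of factors $\mathsf n_i$, with set of indices $V$, can use the slots with $U\cap V\neq\emptyset$. By \eqref{slots}, these collections impose exactly the inequalities \eqref{admissible} for $V\subseteq J$. As $c$ is supported on $J$, Lemma \ref{f-properties} shows that they are equivalent to (1). A collection containing a factor of $w$ can use all slots. If there is such a factor, then no $U$ is exceptional, so there are $f_n(s)$ slots. These collections therefore impose exactly (2).
\end{proof}

\subsection{The ideals of minors}
Put $I':=(\tau_1,\dots,\tau_s,y_2,\dots,y_d)R$.

\begin{theorem}\label{minors}
Let $n,k\geq0$, and let $c$ run over the $n$--admissible vectors. Then
$$\Min_k(D_{n+1})=\begin{cases}\displaystyle\sum_{|c|\leq k}\nu^c\cdot(I')^{k-|c|}&\text{if }k\leq f_n(s),\\[3ex]
\displaystyle\sum_{|c|=k}\nu^cR&\text{if }k>f_n(s).\end{cases}$$
\end{theorem}

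\begin{proof}
The right side is generated by the images of all monomials $\mathsf n^cw\in P$ of degree $k$ which satisfy conditions (1) and (2) of Proposition \ref{J-minors}. Such a monomial either lies in some $P_J$ or maps to zero in $R$. Now use Lemma \ref{reduction} and Proposition \ref{J-minors}.
\end{proof}

\begin{remark}
For $R=\Z[G]$ and $d=1$, the complex $\mathcal C$ is a free resolution of $\Z$, and $\coker(D_{n+1})$ is the $n$--th syzygy of $\Z$. Its $j$--th Fitting ideal is $\Min_{t_n-j}(D_{n+1})$, for $0\leq j\leq t_n$. So Theorem \ref{minors} gives every Fitting ideal of every syzygy. The case $n=2$ is the problem solved in \cite{GKT}.
\end{remark}

\section{The Shifts of the Trivial Module}

We return to the data $(G,B,y,R)$ of the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Over $\Z[G]$, the tensor product of the complexes $\mathcal C_i$ is a free resolution of $\Z$. As a complex of abelian groups, it is therefore homotopy equivalent to $\Z[0]$. Over $B/y_1$, the complex $K(y_2,\dots,y_d)$ is a free resolution of $B/(y_1,\dots,y_d)$. Hence the tensor product of the two over $\Z$ resolves $B/(y_1,\dots,y_d)$ by free $(B/y_1)[G]$--modules.

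Since $R$ is flat over $B[G]$, the element $y_1$ is a non zero--divisor in $R$, and $\mathcal C/y_1\mathcal C$ is a free resolution of $R/I$ over $R/y_1$. Lemma \ref{shift-minors} and \eqref{euler} give
$$\Fitt_R^{[n]}(R/I)=\sum_{k\geq0}y_1^{\,f_n(s)-k}\Min_k(D_{n+1}).$$
We insert Theorem \ref{minors} and collect the terms belonging to a given admissible $c$. If $|c|\leq f_n(s)$, they add up to
$$\nu^c\sum_{k=|c|}^{f_n(s)}y_1^{\,f_n(s)-k}(I')^{k-|c|}=\nu^c\cdot I^{\,f_n(s)-|c|}.$$
If $|c|>f_n(s)$, there is the single term $\nu^cy_1^{\,f_n(s)-|c|}R$. Admissibility gives $|c|\leq f_n(s)-f_n(0)$. By Lemma \ref{f-properties}, this second case forces $d=1$, $n$ odd and $|c|=f_n(s)+1$.
\end{proof}

For $s=d=1$, the formula alternates between $(\tau_1,y_1)$ and $(1,\nu_1/y_1)$. No such periodicity survives for non--cyclic $p$--groups.

\begin{corollary}
Let $G$ be an abelian $p$--group of rank $s\geq1$, let $d\geq 1$, and let $I$ be the augmentation ideal of $R=\Z_p[[G\times\Z_p^d]]$.
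\begin{enumerate}
\item For $e\geq0$, one has $I^e\subseteq\Fitt_R^{[n]}(\Z_p)$ if and only if $e\geq f_n(s)$.
\item The fractional ideal $\Fitt_R^{[n]}(\Z_p)$ needs at least $\binom{f_n(s)+d}{d}$ generators. If $s\geq2$, these ideals lie in infinitely many classes modulo invertible principal ideals.
\end{enumerate}
\end{corollary}

\begin{proof}
The vector $c=0$ is admissible, so $I^{f_n(s)}\subseteq\Fitt_R^{[n]}(\Z_p)$. Sending every $\sigma_i$ to a primitive $p$--th root of unity $\zeta$ defines a surjection from $R$ onto $\Z_p[\zeta][[y_1,\dots,y_d]]$. This is a regular local ring of dimension $d+1$, whose maximal ideal we call $\mathfrak m$. The surjection extends to the localizations at $y_1$, kills every $\nu_i$, and maps $I$ onto $\mathfrak m$. By Theorem \ref{main}, it maps $\Fitt_R^{[n]}(\Z_p)$ onto $\mathfrak m^{f_n(s)}$. This proves (1) and the bound in (2). Finally, if $s\geq2$, then $f_n(s)\geq f_n(2)=\sum_{j\leq n}f_j(1)\geq(n+1)/2$.
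\end{proof}

\section{Applications}

\subsection{An equivariant main conjecture for affine varieties}
We use the following standard facts from \'etale cohomology (see \cite{SGA}). Since $G$ acts freely on $Y$, the complex $C:=R\Gamma_c(\overline Y,\Z_\ell)$ is perfect over $\Z_\ell[G]$. For each residue field $\kappa$ of $\Z_\ell[G]$ at a maximal ideal, $C\otimes^L_{\Z_\ell[G]}\kappa$ computes the compactly supported cohomology of a locally constant sheaf on $\overline Y/G$. This variety is smooth and affine, so by Artin vanishing and Poincar\'e duality that cohomology lies in degrees $m,\dots,2m$.

\begin{proof}[Proof of Theorem \ref{varieties}]
(1) Represent $C$ by a minimal complex of finitely generated projective $\Z_\ell[G]$--modules $Q^j$. By the facts above, $Q^j=0$ unless $m\leq j\leq2m$. The Frobenius is represented by a chain map. Being a quasi--isomorphism of a minimal complex to itself, this map is an automorphism. So the $Q^j$ form a complex of $R$--modules.

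By hypothesis and duality, $H^j_c(\overline Y,\F_\ell)=0$ for $m<j<2m$. By Nakayama's lemma, $H^j_c(\overline Y,\Z_\ell)=0$ in the same range. Further, $H^{2m}_c(\overline Y,\Z_\ell)=\Z_\ell(-m)$, with trivial action of $G$. This is the module $R/I$ attached to $B=\Z_\ell[t,t^{-1}]$, $d=1$ and $y_1=t-q^m$. We obtain an exact sequence
$$0\to H^m_c(\overline Y,\Z_\ell)\to Q^m\to\dots\to Q^{2m}\to R/I\to0.$$
Each $Q^j$ has the projective resolution
$$0\to R\otimes_{\Z_\ell[G]}Q^j\xrightarrow{\ 1-t^{-1}\otimes F\ }R\otimes_{\Z_\ell[G]}Q^j\to Q^j\to0.$$
Thus $Q^j$ is torsion of projective dimension at most one, and its Fitting ideal is generated by $\det(1-t^{-1}F\mid Q^j)$. Over the semisimple ring $\Q_\ell[G]$, the alternating product of these determinants can be computed on cohomology. Therefore
$$\prod_{i=1}^{m+1}\Fitt_R(Q^{m+i-1})^{(-1)^i}=\Theta_Y(t^{-1})^{(-1)^m}R.$$
Part (1) now follows from Theorems \ref{kataoka} and \ref{main}, with $n=m+1$.

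(2) By \cite[\S3.3]{Deligne}, the eigenvalues of $F$ on $H^*_c(\overline Y,\Q_\ell)$ are algebraic integers of absolute value at most $q^m$. So $q^j$ is not one of them. The group $H^{m+1}_c(\overline Y,\Z_\ell(j))$ is zero if $m\geq2$ and is $\Z_\ell(j-1)$ if $m=1$. In both cases it has no non--zero Frobenius invariants. The Hochschild--Serre sequence then gives
$$H^{m+1}_c(Y,\Z_\ell(j))\simeq H^m_c(\overline Y,\Z_\ell)\otimes_RR/(t-q^j),$$
and this module is finite. Write $\Theta_Y(t^{-1})^{(-1)^{m+1}}=\alpha/\beta$, where $\alpha,\beta\in R$ take invertible values in $\Q_\ell[G]$ at $t=q^j$. Multiplying (1) by $\beta\cdot(t-q^m)$ turns it into an equality of ideals of $R$. Set $t=q^j$ in this equality, and use that Fitting ideals commute with base change.
\end{proof}

\begin{remark}\label{examples}
For all $G$ and $m$, Serre \cite[\S20]{Serre} constructs a smooth complete intersection $W\subseteq\mathbb P^N$ of dimension $m$ over $\overline\F_q$, on which $G$ acts freely through a linear representation. The bundle $\mathcal O(1)$ descends to an ample bundle on $W/G$. For large $e$ prime to $\ell$, Bertini's theorem on $W/G$ therefore yields a smooth, $G$--stable hypersurface section $Z\subseteq W$ of degree $e$. By the weak Lefschetz theorem, the Gysin map $H^{k-2}(Z,\F_\ell(-1))\to H^k(W,\F_\ell)$ is bijective for $0<k<m$ and injective for $k=m$. Hence a model of $W\setminus Z$ over a large enough finite field satisfies the hypotheses of Theorem \ref{varieties}.
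\end{remark}

\subsection{Groups of deficiency one}\label{alexander}
Let $\pi$ and $H\simeq G\times\Z^d$ be as in Theorem \ref{groups}. Note that $d\geq1$. Take $B=\Z[\Z^d]$, $R=\Z[H]$ and $y_j=\gamma_j-1$, for a basis $\gamma_1,\dots,\gamma_d$ of $\Z^d$. The maximal abelian cover of the presentation complex has cellular chain complex
$$R^g\xrightarrow{\ \partial_2\ }R^{g+1}\xrightarrow{\ \partial_1\ }R,$$
with $H_1=\pi'/\pi''$ and $H_0=R/I$. Choose $v\in R^{g+1}$ with $\partial_1v=y_1$. Up to a unit of $R$, the Milnor--Turaev torsion (see \cite{Turaev}) is
$$\Delta:=\det(\partial_2\mid v)/y_1.$$

\begin{proof}[Proof of Theorem \ref{groups}]
Let $X_1$ be the cokernel of the square matrix $(\partial_2\mid v)$. As $y_1$ is a non zero--divisor, $Rv$ meets $\ker\partial_1$ trivially. So $\partial_1$ induces an exact sequence
$$0\to\pi'/\pi''\to X_1\to R/y_1\to R/I\to0.$$
In particular, $X_1$ is torsion. Hence $\det(\partial_2\mid v)$ is a non zero--divisor and ${\rm pd}_R(X_1)\leq1$. Theorem \ref{kataoka} gives $\Fitt_R(\pi'/\pi'')=\Delta\cdot\Fitt_R^{[2]}(R/I)$, and Theorem \ref{main} evaluates the last factor.
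\end{proof}

\appendix
\section{Koszul Minor Computations}

Here we prove Theorem \ref{koszul}. Index the variables by a set $E$ with $r\geq1$ elements. The rows of $\partial:\Lambda^{i+1}\to\Lambda^i$ are indexed by the $i$--element subsets $S$ of $E$, and its columns by the $(i+1)$--element subsets $T$. The entry at $(S,T)$ is $\pm x_j$ if $T=S\cup\{j\}$, and zero if $S\not\subseteq T$.

\begin{definition}
A \emph{chain of level $i$ on $E$} is a sequence $(S_1,T_1),\dots,(S_k,T_k)$, where $S_a\subset T_a\subseteq E$, $|S_a|=i$ and $|T_a|=i+1$, such that
$$S_b\not\subseteq T_a\qquad\text{whenever }b>a.$$
We call the $S_a$ its rows and the $T_a$ its columns. Its \emph{type} is the vector $\gamma\in\Z_{\geq0}^E$, where $\gamma_j$ is the number of $a$ with $T_a\setminus S_a=\{j\}$.
\end{definition}

Chains are ordered versions of the acyclic matchings of discrete Morse theory \cite{Forman}. The rows of a chain are distinct, and so are its columns. They cut out a triangular submatrix of $\partial$, with determinant $\pm x^\gamma$. We will use three operations.
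\begin{enumerate}
\item[(a)] Replacing each $(S,T)$ by $(E\setminus T,E\setminus S)$ and reversing the order gives a chain of level $r-1-i$, of the same type.
\item[(b)] Adding a fixed set $L$, disjoint from $E$, to all rows and columns gives a chain of level $i+|L|$. We call $L$ a \emph{prefix}.
\item[(c)] Chains of the same level can be concatenated, provided that no row of a later chain is contained in a column of an earlier one.
\end{enumerate}

\begin{proposition}\label{chains}
Every $\gamma\in\Z_{\geq0}^E$ with $|\gamma|=\binom{r-1}{i}$ is the type of a chain of level $i$ on $E$.
\end{proposition}

\begin{proof}
Put $N:=\binom{r-1}{i}$. If $N=0$, take the empty chain. If $r=1$ and $i=0$, take $(\emptyset,E)$. Now let $r\geq2$ and $N\geq1$, and assume the statement for all smaller non--empty sets and all levels.
\medskip

$\bullet$ Case (i): $\gamma_u=0$ for some $u$. Write $\gamma=\alpha+\beta$, with $|\alpha|=\binom{r-2}{i}$ and $|\beta|=\binom{r-2}{i-1}$. On $E\setminus\{u\}$, choose a chain of level $i$ and type $\alpha$, and a chain of level $i-1$ and type $\beta$. Give the second one the prefix $\{u\}$ and append it to the first.
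\medskip

From now on, all $\gamma_j$ are positive. Then $N\geq r$, which forces $2\leq i\leq r-3$. By (a), we may assume that $2i\leq r-1$. Set
$$N_0:=\binom{r-3}{i},\qquad N_1:=\binom{r-3}{i-1},\qquad N_2:=\binom{r-3}{i-2},$$
so that $N=N_0+2N_1+N_2$. Let $\gamma_u\leq\gamma_v\leq\gamma_w$ be the three smallest entries of $\gamma$, with $u,v,w$ distinct, and put $h:=\gamma_u+\gamma_v$. From $2\leq i\leq(r-1)/2$ we get $N_2\leq N_0$, as well as
\begin{gather}
\gamma_w\leq\frac{N}{r-2}\leq\frac{i(r-1-i)}{(r-1)(r-2)}\,N=N_1,\label{ineq1}\\
h\leq\frac{2N}{r}\leq\frac{i}{r-1}\,N=N_1+N_2.\label{ineq2}
\end{gather}
Moreover, $N_0\geq r-4$. Indeed, $N_0\geq r-3$ if $i\leq r-4$, and otherwise $(r,i)=(5,2)$ and $N_0=1$.
\medskip

$\bullet$ Case (ii): $h\leq N_2$. Let $E':=E\setminus\{u,v,w\}$. We concatenate five chains, in the order of the following table. The levels are those before the prefix is added.
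$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{ground set}&\text{level}&\text{length}&\text{prefix}\\ \hline
E'\cup\{v\}&i&N_0&\emptyset\\
E'&i-1&\binom{r-4}{i-1}&\{w\}\\
E'\cup\{w\}&i-1&N_1&\{u\}\\
E'&i-2&\binom{r-4}{i-2}&\{u,v\}\\
E'\cup\{u\}&i-2&N_2&\{v,w\}
\end{array}$$
The lengths add up to $N$. We have $\gamma_v\leq N_2\leq N_0$ and $\gamma_u\leq N_2$, and $\gamma_w\leq N_1$ by \eqref{ineq1}. So we can assign $\gamma_v$ to the first line, $\gamma_w$ to the third and $\gamma_u$ to the fifth, and fill up all five lengths with the entries of $\gamma$ indexed by $E'$. By induction, chains of the resulting types exist. No prefix is contained in the union of the ground set and the prefix of an earlier line. Hence (c) applies and gives a chain of type $\gamma$.
\medskip

$\bullet$ Case (iii): $h>N_2$. Let $E':=E\setminus\{u,v\}$, let $\gamma'$ be the restriction of $\gamma$ to $E'$, and put $z:=N_1+N_2-h$. By \eqref{ineq2}, $0\leq z\leq N_1-1$, and $|\gamma'|=N_0+N_1+z$. Therefore
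$$\sum_{j\in E'}\Big\lfloor\frac{\gamma_j}{2}\Big\rfloor\geq\frac{N_0+N_1+z-(r-2)}{2}\geq z-\frac12.$$
The left side is an integer, so it is at least $z$. Consequently, there are non--negative integer vectors $\alpha,\beta,\delta$ with
$$\gamma'=\alpha+\beta+2\delta,\qquad|\alpha|=N_0,\quad|\beta|=N_1-z,\quad|\delta|=z.$$
On $E'$, choose a chain $\mathcal A$ of level $i$ and type $\alpha$, and a chain $(S_a,T_a)_{1\leq a\leq N_1}$ of level $i-1$ and type $\beta+\delta$. Mark $z$ of the sets $S_a$, in such a way that the marked pairs have type $\delta$.

The set $E'$ has $N_1+N_2$ subsets with $i-1$ elements, and exactly $h$ of them are unmarked. Give the colour $u$ to $\gamma_u$ of these and the colour $v$ to the other $\gamma_v$. To each $(i-1)$--element subset $S$ of $E'$ we attach a block of one or two pairs, as follows. Here $Su$ stands for $S\cup\{u\}$, and so on.
$$\begin{array}{ll}
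(Su,\,T_au),\ (Sv,\,T_av)&\text{if }S=S_a\text{ is marked},\\
(Su,\,T_au),\ (Sv,\,Suv)&\text{if }S=S_a\text{ has colour }u,\\
(Sv,\,Suv)&\text{if }S\text{ has colour }u\text{ and is none of the }S_a.
\end{array}$$
For the colour $v$, exchange $u$ and $v$ in the last two lines. List first $\mathcal A$, then the blocks of the sets which are none of the $S_a$, and finally the blocks of $S_1,\dots,S_{N_1}$, in this order.

We check that this is a chain. The columns of $\mathcal A$ contain neither $u$ nor $v$, while every later row contains one of them. Within a block of two pairs, the second row is not contained in the first column. Now let the block of $S'$ come after the block of $S$. A row of the former meets $E'$ in $S'$. A column of the latter meets $E'$ either in $S$, or in $T_a$ with $S=S_a$. In the first case $S'\not\subseteq S$, as these sets are distinct and of equal size. In the second case $S'=S_b$ for some $b>a$, so $S'\not\subseteq T_a$.

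Each set of colour $u$ contributes one pair with difference $\{u\}$, and likewise for $v$. On $E'$, the type is $\alpha+(\beta+\delta)+\delta=\gamma'$. So the chain has type $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
The Koszul complex is exact over $\Q(x_1,\dots,x_r)$. So $\partial$ has rank $N=\binom{r-1}{i}$, and $\Min_k(\partial)=0$ for $k>N$. Let $k\leq N$. The entries of $\partial$ are linear forms, hence $\Min_k(\partial)\subseteq(x_1,\dots,x_r)^k$. Conversely, a monomial $x^\gamma$ of degree $k$ divides a monomial $x^{\tilde\gamma}$ of degree $N$. By Proposition \ref{chains}, there is a chain of type $\tilde\gamma$. A suitable subsequence of it is a chain of type $\gamma$, so $\pm x^\gamma$ is a minor of $\partial$.
\end{proof}

\end{document}
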